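\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\renewcommand{\proofname}{\upshape\bfseries Proof}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pt}[1]{\par\vskip 3mm\noindent{\bf #1}}

\title{POSITIVE REPRESENTATIONS OF SURFACE GROUPS:\\
A SHORT PROOF OF THE FOCK--GONCHAROV THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
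Fix a split real semisimple group $G$ of adjoint type and a compact oriented
surface $S$ with $\chi(S)<0$. Fock and Goncharov proved that positive
representations $\pi_1(S)\to G$ are faithful, discrete and positive hyperbolic,
that their moduli space is topologically trivial of dimension $-\chi(S)\dim G$,
and that for closed $S$ it is the Hitchin component. We give a short proof, for
all $G$ and all $S$, starting from the basic facts of total positivity. It uses
no positive atlas, Higgs bundles, Anosov dynamics or cross-ratios. The main new
step deduces that limits of positive representations are positive from two
inequalities for the entries of a non-negative matrix.
\end{abstract}

\section{Introduction}

{\bf Summary}. Total positivity puts a partial order on the big cell of the flag
variety, and a positive family of flags is an increasing map to that cell. We
study such maps through the additive characters of the unipotent group, which
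are increasing and control compactness. This gives hyperbolicity and
discreteness in a few lines. The characters also occur as matrix entries in the
adjoint representation, and this shows that positivity is a closed condition.
One gluing lemma then shows that, for a closed surface, positivity is an open
condition and the moduli space is a convex polyhedron.

\pt{1. The theorem.}
Throughout, $G$ is the group of real points of a split semisimple group of
adjoint type, with a fixed pinning. Thus we have opposite Borel subgroups
$B^\pm$, their unipotent radicals $U=U^+$ and $U^-$, the torus $H=B^+\cap B^-$,
and the simple roots $\alpha_i$. We write $H_{>0}$, $H_{\ge1}$, $H_{>1}$ for the
subsets of $H$ on which all the $\alpha_i$ satisfy the indicated inequality. An
element of $G$ is \emph{positive hyperbolic} if it is conjugate into $H_{>1}$.

Let $\B$ be the real flag variety. Denote its points $B^+$ and $B^-$ by $\infty$
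and $0$. We identify $U$ with the set of flags opposite to $\infty$ by
$u\mapsto u\cdot0$. Let $U_{>0}$ be Lusztig's positive semigroup (Section 2.1).
For $z,z'\in U$ write $z<z'$ if $z^{-1}z'\in U_{>0}$.

\begin{definition}
A tuple of $k\ge3$ flags is positive if some element of $G$ takes it to
$(\infty,z_2,\dots,z_k)$ with $z_2<\dots<z_k$. A map from a cyclically ordered
set to $\B$ is positive if it takes cyclically ordered tuples to positive ones.
\end{definition}

Let $S$ be a compact connected oriented surface with $\chi(S)<0$, possibly with
boundary. Choose a complete hyperbolic metric of finite area on its interior.
Then $\Gamma=\pi_1(S)$ is a lattice in $PSL_2(\R)$, and acts on the circle at
infinity $S^1$ with dense orbits. The parabolic fixed points form the
\emph{Farey set} $\F$, which is empty if $S$ is closed.

\begin{definition}
A representation $\rho:\Gamma\to G$ is positive if there is a positive
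$\rho$-equivariant map $\xi:C\to\B$ on some non-empty $\Gamma$-invariant set
$C\subset S^1$. When $C=\F$, the map $\xi$ is called a positive framing of
$\rho$.
\end{definition}

By Lemma \ref{extend}, if one set $C$ will do then so will every other. Hence
this agrees with the definitions in \cite{FG}, where $C$ is $\F$ or the set of
all fixed points of non-trivial elements. Let $\Hom^+\subset\Hom(\Gamma,G)$ be
the set of positive representations and put $\LL^+_{G,S}=\Hom^+/G$. If
$\partial S\neq\emptyset$, let $\X^+_{G,S}$ be the space of pairs $(\rho,\xi)$,
with $\xi$ a positive framing, modulo $G$.

\begin{theorem}[Fock--Goncharov]\label{main}
Put $d=-\chi(S)\dim G$.

a) A positive representation is faithful and has discrete image. It takes every
non-trivial non-peripheral element to a positive hyperbolic element.

b) Suppose that $S$ has boundary. There is an explicit parametrisation
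$\R^d\cong\X^+_{G,S}$. Forgetting the framing maps a closed convex polyhedron in
$\R^d$, with non-empty interior, homeomorphically onto $\LL^+_{G,S}$. The image
of the interior consists of the positive representations with positive
hyperbolic boundary monodromies, and is open in $\Hom(\Gamma,G)/G$.

c) Suppose that $S$ is closed. Then $\LL^+_{G,S}$ is open and closed in
$\Hom(\Gamma,G)/G$. It is explicitly diffeomorphic to an open convex polyhedron
of dimension $d$, and so to $\R^d$. It is the Hitchin component.
\end{theorem}

Polyhedra may be unbounded. The faces in b) are present already for $PGL_2$,
where they correspond to cusps. Theorem \ref{main} is the result announced at
the start of \cite{FG}; it includes Theorems 1.9, 1.10, 1.13 and 1.15 there. The
algebraic theory of \cite{FG} (subtraction-free atlases, laminations, cluster
and $K_2$-structures) is neither used nor reproved here.

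\pt{2. Earlier proofs.}
Fock and Goncharov first build a positive atlas on the space of framed local
systems. They compute monodromies in it and apply Lusztig's generalisation of
the Gantmacher--Krein theorem. Closed surfaces are treated by cutting and
gluing. Their proof of closedness uses an irreducibility lemma of Labourie
\cite{Lab}, which rests on Higgs bundles. Hitchin \cite{H} had shown by Higgs
bundle methods that his component is a cell, and Labourie proved a) for this
component when $G=PGL_n$.

The modern proof works in the wider setting of $\Theta$-positivity \cite{GW}.
Guichard, Labourie and Wienhard \cite{GLW} introduce metrics on diamonds, prove
the Anosov property, and deduce openness. They also prove closedness among
representations whose image contains a loxodromic element. Beyrer, Guichard,
Labourie, Pozzetti and Wienhard \cite{BGLPW} remove that restriction by a collar
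lemma, obtained from the positivity of cross-ratios and a theory of photons.
The recent treatment of Flamm, Tholozan, Wang and Zhang \cite{FTWZ} also relies
on this collar lemma for closedness.

\pt{3. What is new and what is borrowed.}
The main simplification is in Section 3. A suitable element of a positive
representation has the form $g=uvh$ with $u\in U_{>0}$, $v\in U^-_{>0}$,
$h\in H_{>0}$. Its matrix in the adjoint representation is non-negative.
Discarding most of its terms gives
\[
2\chi_i(u)\chi_i(v)\le\tr\Ad g,\qquad \chi_i(u)\le\|g\|,
\]
where the $\chi_i$ are the simple additive characters. The first inequality
yields a collar inequality at once. The second shows directly that limiting
flags remain opposite. Together they replace both halves of the closedness proof
of \cite{GLW,BGLPW}. I have not found this argument in the literature. It is
given for split groups only.

Reaching closedness through a collar lemma is the strategy of \cite{BP,BGLPW};
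collar lemmas in higher rank begin with \cite{LZ}. The $\chi_i$ are the
potentials of Goncharov and Shen \cite{GS}, and Huang and Sun \cite{HS} used
them to study simple root lengths. The connectedness and monotonicity arguments
of Sections 2 and 3.1 adapt those of \cite{FG,GW,GLW}. One-sided extensions of
boundary maps appear in \cite{FG,BIW,FTWZ}. The parametrisation by a fundamental
polygon is, in substance, that of Guichard, Rogozinnikov and Wienhard
\cite{GRW}. Cutting along one curve, and the monomial form of the boundary
monodromy, are ideas of \cite{FG}. That one quadruple of flags controls the
gluing is observed in \cite{FTWZ}. For $PGL_n$, Bonahon and Dreyer \cite{BD}
described the Hitchin component as a polyhedron. None of these results is used
as an input: all that is needed from them is proved below.

\section{Positive maps and frames}

In this section we list the facts we quote, and prove four elementary lemmas on
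positive maps.

\pt{1. Background.}
Let $E_i,F_i$ be the Chevalley generators, and put $x_i(t)=\exp tE_i$,
$y_i(t)=\exp tF_i$. Fix a reduced word $(i_1,\dots,i_N)$ for the longest element
of the Weyl group. We take three facts from the theory of total positivity.

\begin{itemize}
\item[(L1)] The map $(t_1,\dots,t_N)\mapsto x_{i_1}(t_1)\cdots x_{i_N}(t_N)$ is
an analytic diffeomorphism of $\R_{>0}^N$ onto an open subset $U_{>0}$ of $U$.
\item[(L2)] The closure $U_{\ge0}$ of $U_{>0}$ is a monoid, and $U_{>0}$ is a
two-sided ideal in it. An element $u\in U_{\ge0}$ lies in $U_{>0}$ if and only
if $u\cdot0$ is opposite to $0$.
\item[(L3)] The Lie algebra of $G$ has a basis of weight vectors in which all
$\ad E_i$ and $\ad F_i$ have non-negative integer entries.
\end{itemize}

For (L1) and (L2) see \cite[\S2 and Proposition 4.2]{L} and
\cite[Theorem 1.2]{FZ}. They hold equally for $U^-$, with $y_i$ and $\infty$ in
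place of $x_i$ and $0$. The basis in (L3) is also due to Lusztig; explicit
formulas and an elementary verification are in \cite{Ge}. Otherwise we use only
standard facts on semisimple and Fuchsian groups, and two classical results
stated in Section 5.

Write $z\le z'$ if $z^{-1}z'\in U_{\ge0}$. This relation is closed, $<$ is open,
and either of $z\le z'<z''$ and $z<z'\le z''$ implies $z<z''$. The group
$UH_{>0}$ preserves both relations.

Let $\chi_i:U^\pm\to\R$ be the homomorphisms with
$\chi_i(x_j(t))=\chi_i(y_j(t))=\delta_{ij}t$. An element $uh\in B^+$ acts on $U$
by $z\mapsto uhzh^{-1}$, so
\begin{equation}\label{affine}
\chi_i(uh\cdot z)=\chi_i(u)+\alpha_i(h)\chi_i(z).
\end{equation}
On $U_{>0}$ the function $\chi_i$ is the sum of the $t_k$ with $i_k=i$. Hence it
is strictly increasing for $<$, and
\begin{equation}\label{compact}
\Bigl\{z\in U_{\ge0}:\ \sum_i\chi_i(z)\le R\Bigr\}
\ \text{ is compact, and is one point if $R=0$.}
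\end{equation}
Indeed, it is the image of the simplex $t_k\ge0$, $\sum t_k\le R$. It follows
that a monotone sequence lying between two elements of $U$ converges: it has
accumulation points, and any two of them satisfy $z\le z'\le z$.

If $g$ fixes the flag $f\cdot\infty$, its \emph{multiplier} at this flag is the
image of $f^{-1}gf$ in $B^+/U=H$. It is a continuous function of $g$ and the
flag. Recall that $(u,h)\mapsto uhu^{-1}$ is a diffeomorphism
$U\times H_{>1}\to UH_{>1}$. So $g$ is positive hyperbolic exactly when it fixes
a flag with multiplier in $H_{>1}$. This is its unique \emph{attracting} flag.
The attracting flag of $g^{-1}$ is the \emph{repelling} flag of $g$. The two are
opposite, and $g^{-n}z$ tends to the repelling flag whenever $z$ is opposite to
the attracting one. The map
\begin{equation}\label{conj}
G/H\times H_{>1}\longrightarrow G,\qquad (fH,h)\longmapsto fhf^{-1},
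\end{equation}
is an analytic diffeomorphism onto an open set. It is proper over compact
subsets of $H_{>1}$, by the diffeomorphism just recalled and the Iwasawa
decomposition.

\pt{2. Dihedral symmetry.}
Let $\iota:PGL_2(\R)\to G$ be the principal homomorphism. Its differential takes
the standard nilpotent matrices to $E=\sum E_i$ and $F=\sum c_iF_i$, where all
$c_i>0$. It induces an equivariant map $\kappa:\R\mathbb P^1\to\B$ with
\[
\kappa(\infty)=\infty,\qquad\kappa(0)=0,\qquad
\kappa(t)=\exp(tE)\cdot0=\exp(t^{-1}F)\cdot\infty .
\]
Since $PGL_2(\R)$ is doubly transitive, distinct points go to opposite flags.
For $t>0$ the Lie product formula gives $\exp(tE)\in U_{\ge0}$, so
$\exp(tE)\in U_{>0}$ by (L2). Likewise $\exp(tF)\in U^-_{>0}$. In particular
$\kappa$ is positive for both orientations of $\R\mathbb P^1$.

By (L1) and (L2), each of the four sets below is a connected component of the
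set of flags opposite to both $0$ and $\infty$. The first two contain
$\kappa(1)$ and the last two contain $\kappa(-1)$, whence the equalities
\[
D:=U_{>0}\cdot0=U^-_{>0}\cdot\infty,\qquad
D^-:=(U_{>0})^{-1}\cdot0=(U^-_{>0})^{-1}\cdot\infty .
\]
Define $\phi:U_{>0}\to U^-_{>0}$ by $u\cdot0=\phi(u)\cdot\infty$. Let $w$ be the
image under $\iota$ of the involution $t\mapsto-1/t$. It exchanges $0$ with
$\infty$ and $D$ with $D^-$.

\begin{lemma}\label{dihedral}
The set $\mathcal P$ of positive $k$-tuples is open and closed in the space
$\mathcal T$ of $k$-tuples of pairwise opposite flags. It is invariant under
cyclic shift and reversal.
\end{lemma}

\begin{proof}
We have $\mathcal T=G\times_HY$, where $Y$ consists of the tuples beginning with
$\infty,0$. Those with $0<z_3<\dots<z_k$ form a set $Y^+\cong U_{>0}^{k-2}$. By
(L1) and (L2) it is connected, open and closed in $Y$. It has finitely many
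$H$-translates. So $\mathcal P=G\cdot Y^+$ is open and closed in $\mathcal T$,
and is contained in every $G$-invariant open and closed set which meets it. For
a dihedral permutation $\sigma$, the set $\sigma\mathcal P$ is $G$-invariant,
open and closed, and it meets $\mathcal P$ in the tuples coming from $\kappa$.
Hence $\mathcal P\subset\sigma\mathcal P$ for every $\sigma$.
\end{proof}

Deleting the last entry of a positive tuple of length at least four preserves
positivity. By the lemma, so does deleting any entry.

\pt{3. Frames.}
Let $A$ be a cyclically ordered set with at least three points. We write
$]p,q[$ for the open arc running from $p$ to $q$. The set $A\setminus\{q\}$ is
linearly ordered, with $]q,p[$ before $p$ and $]p,q[$ after it.

\begin{definition}
Let $\xi:A\to\B$, and let $p\ne q$ be points of $A$. A frame for $\xi$ at
$(p,q)$ is an element $f\in G$ such that $f^{-1}\xi(p)=0$,
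$f^{-1}\xi(q)=\infty$, and $f^{-1}\xi$ is a strictly increasing map
$A\setminus\{q\}\to U$.
\end{definition}

\begin{lemma}\label{frames}
a) The map $\xi$ is positive if and only if it has a frame at $(p,q)$. In that
case these frames form one coset $fH_{>0}$. Only the identity of $G$ fixes a
positive triple.

b) If $f$ is a frame at $(p,q)$, then $fw$ is a frame at $(q,p)$.

c) Let $f$ be a frame at $(p,q)$, let $r<s$ in $A\setminus\{q\}$, and write
$f^{-1}\xi(r)=u$, $f^{-1}\xi(s)=uu'$. Then $fu$ is a frame at $(r,q)$, and
$fu\phi(u')$ is a frame at $(r,s)$.
\end{lemma}

\begin{proof}
a) A map with a frame is positive by Lemma \ref{dihedral} and the remark after
it. For the converse, note that by (\ref{affine}) an element of $B^+$ taking one
increasing pair to an increasing pair lies in $UH_{>0}$, and so preserves the
whole order. Let $\xi$ be positive, and let $f$ be a frame for its restriction
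to some triple $\{p,q,s\}$. Every finite set containing this triple has a frame
$f'$ at $(p,q)$, and by what was just noted $f^{-1}f'\in H_{>0}$. So $f$ is a
frame for $\xi$, and is unique up to $H_{>0}$. Finally, an element fixing
$\infty$, $0$ and some $z>0$ lies in $H$ and has all $\alpha_i$ equal to $1$. It
is trivial because $G$ is adjoint.

b), c) By the proof of a), a frame for a positive map can be tested on any one
third point. That point must go to $D$ if it lies in $]p,q[$, and to $D^-$ if it
lies in $]q,p[$. Now b) follows from $wD=D^-$. In c) the claim about $fu$ is
clear. The inverse of $fu\phi(u')$ takes $\xi(r)$ to $0$ and $\xi(s)$ to
$\infty$, and it takes $\xi(q)$ to $\phi(u')^{-1}\cdot\infty\in D^-$, as
required since $q\in\;]s,r[$.
\end{proof}

If $\xi$ is $\rho$-equivariant, then $\rho(\gamma)$ carries frames at $(p,q)$ to
frames at $(\gamma p,\gamma q)$. To \emph{pass to the frame} $f$ means to
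replace $(\rho,\xi)$ by $(f^{-1}\rho f,f^{-1}\xi)$.

\pt{4. Gluing and extension.}
A \emph{tiling} of a cyclically ordered set is a covering by subsets, called
tiles, each with at least three points, indexed by the vertices of a tree. For
each edge of the tree we require two things. The two adjacent tiles share
exactly two points $p,q$, called their common side. The tiles in one half of the
tree lie in one closed arc with ends $p,q$, and those in the other half lie in
the other arc.

\begin{lemma}\label{glue}
A map from a tiled set to $\B$ is positive if and only if it is positive on each
tile, and any two adjacent tiles have a common frame at their common side.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, suppose that $\xi$ is positive on the union
$A$ of the tiles of a finite subtree, and attach one more tile $A'$ along a side
$(p,q)$. By Lemma \ref{frames}a), the frames of $A$ at $(p,q)$ are those of its
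tile adjacent to $A'$. So $A$ and $A'$ have a common frame $f$. On
$(A\cup A')\setminus\{q\}$ the map $f^{-1}\xi$ increases up to $p$ and increases
from $p$ on. Hence $f$ is a frame for $A\cup A'$. Conclude by induction.
\end{proof}

\begin{lemma}\label{extend}
Let $\xi$ be a positive map on a dense set $C\subset S^1$. Then
$\hat\xi(s)=\lim_{r\uparrow s,\ r\in C}\xi(r)$ exists for all $s\in S^1$. The
map $\hat\xi$ is positive and left continuous, and it is equivariant if $\xi$
is.
\end{lemma}

\begin{proof}
Given finitely many points of $S^1$, choose $q\in C$ different from them and
pass to a frame at some $(p,q)$. On $S^1\setminus\{q\}$ the limits exist by
monotone convergence. If $s<s'$, choose $r,r'\in C$ with $s<r<r'<s'$. Then
\[
\hat\xi(s)\le\xi(r)<\xi(r')\le\hat\xi(s'),
\]
which gives positivity. For $r<s<s'$ with $r\in C$ we have
$\xi(r)\le\hat\xi(s)\le\hat\xi(s')$. So $\chi_i(\hat\xi(s))\to\chi_i(\hat\xi(s'))$
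as $s\uparrow s'$, and left continuity follows from (\ref{compact}).
Equivariance holds because $\Gamma$ preserves the orientation of $S^1$.
\end{proof}

\section{Discreteness, hyperbolicity and closedness}

In this section $S$ may or may not have boundary. By Lemma \ref{extend} we may
take equivariant positive maps to be defined on all of $S^1$.

\pt{1. Proof of Theorem \ref{main}a).}
Let $a\in\Gamma$ be non-trivial and non-peripheral. It is hyperbolic, with
attracting and repelling points $a^+$ and $a^-$. Pass to a frame at $(a^-,a^+)$.
Then $\rho(a)$ fixes $0$ and $\infty$, so it is an element $\mu\in H$. For
$s\in\;]a^-,a^+[$ we have $a^-<s<as$, and (\ref{affine}) gives
\[
0<\chi_i(\xi(s))<\alpha_i(\mu)\,\chi_i(\xi(s)).
\]
Thus $\mu\in H_{>1}$. So $\rho(a)$ is positive hyperbolic, and $\xi(a^+)$ is its
attracting flag.

Next suppose that $\rho(\gamma_n)\to1$. Let $s\in\;]p,q[$, and pass to a frame
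at $(p,q)$. Then $\xi^{-1}(D)=\;]p,q[$. Since $D$ is open and
$\xi(\gamma_ns)\to\xi(s)$, we get $\gamma_ns\in\;]p,q[$ for large $n$. Hence
$\gamma_ns\to s$ for every $s\in S^1$, so $\gamma_n\to1$ in $PSL_2(\R)$, and
$\gamma_n=1$ for large $n$. This says that $\rho$ is faithful and has discrete
image. \qed

\pt{2. Inequalities for the characters.}
Let $\|g\|$ be the largest absolute value of an entry of $\Ad g$ in the basis
(L3).

\begin{lemma}\label{twist}
If $u\in U_{>0}$, then $\chi_i(u)\,\chi_i(\phi(u))\ge1$.
\end{lemma}

\begin{proof}
Put $b=\chi_i(\phi(u))$. Then $\phi(u)\in U'y_i(b)$, where $U'$ is the kernel of
$\chi_i$ in $U^-$. The group $U'$ is normalised by $x_i(\R)$. So for
$0\le t<1/b$ a computation in $SL_2$ gives
\[
x_i(-t)u\cdot0=x_i(-t)\phi(u)\cdot\infty\ \in\
U'\,y_i\Bigl(\frac b{1-tb}\Bigr)\cdot\infty .
\]
This path of flags starts in $D$ and stays opposite to both $0$ and $\infty$.
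Therefore it stays in $D$, and $\chi_i(u)-t>0$ for all $t<1/b$.
\end{proof}

\begin{lemma}\label{entries}
Let $g=uvh$, where $u\in U_{>0}$, $v\in U^-_{>0}$ and $h\in H_{>0}$. Then
\[
\chi_i(u)\le\|g\|,\qquad 2\chi_i(u)\chi_i(v)\le\tr\Ad g .
\]
\end{lemma}

\begin{proof}
By (L3) the matrices $\Ad u$ and $\Ad v$ are non-negative. The part of $\Ad u$
preserving weights is the identity, and the part raising them by $\alpha_i$ is
$\chi_i(u)\ad E_i$. The same holds for $v$ and $F_i$. Let $\Pi$ be the
projection onto the Cartan subalgebra along the root spaces. Entry by entry,
\[
\Ad u\ge\chi_i(u)\ad E_i,\qquad \Ad v\ge1+\chi_i(v)\ad F_i,\qquad \Ad h\ge\Pi .
\]
Multiplying, we get
\[
\Ad g\ \ge\ \chi_i(u)\,(\ad E_i)\Pi+\chi_i(u)\chi_i(v)\,(\ad E_i)(\ad F_i)\Pi .
\]
Both terms are non-negative. The matrix $(\ad E_i)\Pi$ is integral and non-zero.
The matrix $(\ad E_i)(\ad F_i)\Pi$ has trace $\alpha_i([E_i,F_i])=2$.
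\end{proof}

\pt{3. Limits of positive representations.}

\begin{proposition}\label{closed}
The set $\Hom^+$ is closed in $\Hom(\Gamma,G)$.
\end{proposition}

\begin{proof}
Let $\rho_n\to\rho$, where $\rho_n$ has a positive equivariant map $\xi_n$ on
$S^1$. Fix a hyperbolic element $a\in\Gamma$ and put $C=\Gamma a^+$. Since $C$
is countable and $\B$ is compact, we may assume that $\xi_n$ converges pointwise
on $C$ to a $\rho$-equivariant map $\xi$. We claim that
\begin{equation}\label{claim}
\xi(s)\text{ is opposite to }\xi(a^+)\text{ for every }s\in C\setminus\{a^+\}.
\end{equation}
Granting this, equivariance shows that any two values of $\xi$ at distinct
points are opposite. Then $\xi$ is positive by Lemma \ref{dihedral}, and we are
done.

Reversing the orientation of $S^1$ does not affect positivity. So it suffices to
prove (\ref{claim}) for $s\in[a^-,a^+[$. Choose $c\in\Gamma$ which maps the
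closed arc $[a^-,a^+]$ into its interior: take a high power of a hyperbolic
element with attracting point in $]a^-,a^+[$ and repelling point in
$]a^+,a^-[$. After replacing $a$ by a power we have, in $S^1\setminus\{a^+\}$,
\begin{equation}\label{order}
a^-<ca^-<ca^+<aca^- .
\end{equation}

\emph{Step 1: the frames are bounded.} Fix $n$, pass to a frame $f_n$ for
$\xi_n$ at $(a^-,a^+)$, and drop the index $n$. Then $\rho(a)=\mu\in H_{>1}$.
Write $\xi(ca^-)=u$ and $\xi(ca^+)=uu'$, with $u,u'\in U_{>0}$. Both $\rho(c)$
and $u\phi(u')$ are frames at $(ca^-,ca^+)$, the latter by Lemma \ref{frames}c).
Hence
\begin{equation}\label{gauss}
\rho(c)=u\,\phi(u')\,h,\qquad h\in H_{>0}.
\end{equation}
The last inequality in (\ref{order}) gives
$\chi_i(u)+\chi_i(u')<\alpha_i(\mu)\chi_i(u)$. By Lemmas \ref{twist} and
\ref{entries} we obtain the collar inequality
\begin{equation}\label{collar}
\alpha_i(\mu)-1>\frac{\chi_i(u')}{\chi_i(u)}
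\ge\frac1{\chi_i(u)\chi_i(\phi(u'))}\ge\frac2{\tr\Ad\rho(c)} .
\end{equation}
Restore the index $n$. The traces are bounded, so the numbers $\alpha_i(\mu_n)$
stay away from $1$. They are bounded above, being eigenvalues of
$\Ad\rho_n(a)$. By the properness of (\ref{conj}), the cosets $f_nH$ stay in a
compact set. As $H_{>0}$ has finite index in $H$, we may choose the frames $f_n$
bounded, and so convergent along a subsequence. Conjugating by them, we may
assume that $f_n=1$ for all $n$.

\emph{Step 2: the flags are bounded.} Let $s\in[a^-,a^+[$, and choose $k$ with
$s<a^kca^-$. By (\ref{affine}), (\ref{gauss}) and Lemma \ref{entries},
\[
\chi_i(\xi_n(s))\le\alpha_i(\mu_n)^k\,\chi_i(u_n)
\le\alpha_i(\mu_n)^k\,\|\rho_n(c)\| .
\]
The right side is bounded and $\xi_n(s)\in U_{\ge0}$. By (\ref{compact}),
$\xi_n(s)$ stays in a compact subset of $U$. So for $s\in C$ its limit is
opposite to $\infty=\xi(a^+)$, which is (\ref{claim}).
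\end{proof}

\section{Surfaces with boundary}

In this section $\partial S\ne\emptyset$, and we prove Theorem \ref{main}b).

\pt{1. Construction of all positive framed representations.}
Choose an ideal fundamental polygon $P$ for $\Gamma$. It has $m=2-2\chi(S)$
vertices $p_j$, indexed by $j\in\mathbb Z/m$ in cyclic order. Its sides are
paired by a fixed point free involution $j\mapsto\bar\jmath$ and elements
$\gamma_j=\gamma_{\bar\jmath}^{-1}$ of $\Gamma$, where $\gamma_j$ takes
$(p_{\bar\jmath-1},p_{\bar\jmath})$ to $(p_j,p_{j-1})$. Taking one element from
each pair gives a free basis of $\Gamma$. The vertex sets of the polygons
$\gamma P$ form a tiling of $\F$, in which the neighbours of $P$ are the
$\gamma_jP$. Let $K$ be the finite set of vertices of $P$ and its neighbours.
Lemma \ref{glue} gives
\begin{equation}\label{finite}
\text{an equivariant map $\F\to\B$ is positive if and only if it is positive on $K$.}
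\end{equation}

A positive map $\xi$ on the vertices of $P$ is brought by a unique element of
$G$ to the \emph{normal form}
\[
\xi(p_{m-1})=\infty,\qquad \xi(p_j)=u_1\cdots u_j\cdot0\quad(0\le j\le m-2),
\qquad u_j\in U_{>0},
\]
where, for each $i$, the first coordinate $t_k$ of $u_1$ with $i_k=i$ equals
$1$. Indeed, the frame at $(p_0,p_{m-1})$ is unique up to $h\in H_{>0}$, and
conjugation by $h$ multiplies $t_k$ by $\alpha_{i_k}(h)$. By Lemma \ref{frames},
a frame for the normal form at $(p_{j-1},p_j)$ is given by
\begin{equation}\label{fj}
f_0=w,\qquad f_j=u_1\cdots u_{j-1}\phi(u_j)\quad(1\le j\le m-2),\qquad
f_{m-1}=u_1\cdots u_{m-2}.
\end{equation}

\begin{proposition}\label{param}
The positively framed representations which are in normal form on $P$ are
exactly those given by
\begin{equation}\label{gens}
\rho(\gamma_j)=f_j\,h_j\,w\,f_{\bar\jmath}^{-1},\qquad
h_j\in H_{>0},\quad h_{\bar\jmath}=wh_j^{-1}w .
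\end{equation}
The logarithms of the free coordinates of the $u_j$ and $h_j$ identify the space
of positively framed representations with $G\times\R^d$, and $\X^+_{G,S}$ with
$\R^d$.
\end{proposition}

\begin{proof}
If $\xi$ is a positive framing, then $\rho(\gamma_j)f_{\bar\jmath}$ and $f_jw$
are both frames at $(p_j,p_{j-1})$. This gives (\ref{gens}); the relation
between $h_j$ and $h_{\bar\jmath}$ says that
$\rho(\gamma_{\bar\jmath})=\rho(\gamma_j)^{-1}$.

Conversely, (\ref{gens}) defines a representation of the free group $\Gamma$.
Put $\xi(\gamma p_j)=\rho(\gamma)\xi(p_j)$. This is consistent on adjacent
tiles. The tiles containing a given vertex form a chain of adjacent tiles, so
$\xi$ is well defined. It is positive by Lemma \ref{glue}.

Both constructions are real analytic. The number of coordinates is
\[
(m-2)\dim U-\dim H+\tfrac m2\dim H=\tfrac{m-2}2\dim G=d. \qedhere
\]
\end{proof}

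\pt{2. Boundary multipliers.}
For $p\in\F$ let $\delta_p$ be the generator of the stabiliser of $p$ which
moves the points of $\F\setminus\{p\}$ upwards. Let $\mu_p$ be the multiplier of
$\rho(\delta_p)$ at $\xi(p)$. It depends only on the $\Gamma$-orbit of $p$.

\begin{lemma}\label{monomial}
One has $\mu_p\in H_{>0}$, and $\log\mu_p$ is an affine function on
$\X^+_{G,S}=\R^d$.
\end{lemma}

\begin{proof}
For $u\in U_{>0}$ the elements $uw$ and $\phi(u)$ take $\infty$ to the same
flag. So $uw\in\phi(u)\theta(u)U$ for a unique $\theta(u)\in H$. Let $n_i$ be
the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ under
the $i$-th root homomorphism $SL_2\to G$. Then
$x_i(t)=y_i(1/t)\,\alpha_i^\vee(t)n_i\,y_i(1/t)$. The double cosets
$U^-nU^-$ multiply along a reduced word, and $U^-w=wU$. Therefore
\[
\theta\bigl(x_{i_1}(t_1)\cdots x_{i_N}(t_N)\bigr)
=\alpha^\vee_{i_1}(t_1)n_{i_1}\cdots\alpha^\vee_{i_N}(t_N)n_{i_N}\,w .
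\]
This is a constant times a product of cocharacters evaluated at the $t_k$. A
computation in $PGL_2$ gives $\theta(\exp E)=1$. So $\theta$ has values in
$H_{>0}$, and $\log\theta$ is affine in the $\log t_k$.

Put $\theta_j=\theta(u_j)$ for $1\le j\le m-2$, and $\theta_0=\theta_{m-1}=1$.
From (\ref{fj}) we read off $f_j^{-1}f_{j+1}w\in\theta_jU$ for all
$j\in\mathbb Z/m$. With $\nu(j)=\bar\jmath-1$, formula (\ref{gens}) becomes
\[
\rho(\gamma_j)\in f_j\,\bigl(h_j\theta_{\nu(j)}^{-1}U\bigr)\,f_{\nu(j)}^{-1}.
\]
Following the tiles around the vertex $p_j$ gives
$\delta_{p_j}=\gamma_j\gamma_{\nu(j)}\cdots\gamma_{\nu^{l-1}(j)}$, where $l$ is
the length of the $\nu$-orbit $O$ of $j$. The product telescopes, and
$\mu_{p_j}=\prod_{k\in O}h_k\theta_k^{-1}$.
\end{proof}

\pt{3. Forgetting the framing.}
Call a positive framing \emph{dominant} if $\mu_p\in H_{\ge1}$ for all $p$.

\begin{lemma}\label{dominant}
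A positive representation has exactly one dominant framing, and it depends
continuously on the representation.
\end{lemma}

\begin{proof}
\emph{Existence.} Let $\xi$ be the left continuous map of Lemma \ref{extend}.
Given $p\in\F$, pass to a frame at some $(s,p)$. The flags
$z_n=\xi(\delta_p^ns)\in D$, $n\ge1$, tend to $\infty$. This means that
$\phi(z_n)\to1$, so $\chi_i(z_n)\to+\infty$ by Lemma \ref{twist}. By
(\ref{affine}), these numbers form an orbit of an affine map of $\R$ with slope
$\alpha_i(\mu_p)>0$. The orbit is unbounded, so the slope is at least $1$.

\emph{Uniqueness.} Let $\xi$ be dominant. We show that $\xi(p)$ is the only flag
fixed by $\rho(\delta_p)$ with multiplier in $H_{\ge1}$. In a frame at $(s,p)$
we have $\rho(\delta_p)=u\mu$, where $\mu=\mu_p$ and $u=\xi(\delta_ps)\in U_{>0}$.
Let $J$ be the set of $j$ with $\alpha_j(\mu)=1$. Conjugating $u\mu$ by an
element of $U$ changes neither $\mu$ nor the numbers $\chi_j(u)>0$ with
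$j\in J$. So by the Bruhat decomposition we may assume that a second such flag is
$\sigma\cdot\infty$, where $\sigma\ne1$ is in the Weyl group. Then
$u\in U\cap\sigma U\sigma^{-1}$, and the multiplier there is $\sigma^{-1}(\mu)$.
It lies in $H_{\ge1}$ only if $\sigma$ fixes $\mu$, that is, if $\sigma$ is a
product of simple reflections indexed by $J$. Then $\sigma^{-1}\alpha_j$ is a
negative root for some $j\in J$. Hence $\chi_j$ vanishes on
$U\cap\sigma U\sigma^{-1}$, a contradiction.

\emph{Continuity.} Let $\rho_n\to\rho$ in $\Hom^+$, with dominant framings
$\xi_n$ and $\xi$. Any accumulation point of $\xi_n(p)$ is fixed by
$\rho(\delta_p)$ with multiplier in $H_{\ge1}$. So it equals $\xi(p)$.
\end{proof}

We shall use a second standard model of the Farey set. Give $S$ a hyperbolic
metric with geodesic boundary. Its universal cover is a convex region $\Omega$
in the hyperbolic plane. Each boundary line of $\Omega$ cuts off an arc
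$]p,p^*[$ on the side away from $\Omega$. The initial points $p$ form a
cyclically ordered $\pi_1(S)$-set isomorphic to $\F$. In this model $p$ and
$p^*$ are the attracting and repelling points of $\delta_p$.

\pt{Proof of Theorem \ref{main}b).}
Proposition \ref{param} gives the parametrisation. By Lemma \ref{monomial}, the
inequalities $\log\alpha_i(\mu_p)\ge0$ define a closed convex polyhedron in
$\R^d$. By Lemma \ref{dominant} it maps homeomorphically onto $\LL^+_{G,S}$. A
metric with geodesic boundary gives, through $\iota$ and $\kappa$, a point at
which all the inequalities are strict. So the interior is non-empty and is
defined by the strict inequalities. These say that all $\rho(\delta_p)$ are
positive hyperbolic, the framing being given by their attracting flags. By
(\ref{conj}), (\ref{finite}) and Lemma \ref{dihedral}, the attracting flags of
every nearby representation exist and form a positive framing. \qed

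\section{Closed surfaces}

In this section $S$ is closed, and we prove Theorem \ref{main}c).

\pt{1. Cutting along a curve.}
Cut $S$ along a non-separating simple closed geodesic, obtaining a surface $S'$
with two boundary components. The lifts of the geodesic divide the hyperbolic
plane into regions arranged in a tree. Let $\Omega$ be one of them, with
stabiliser $\Gamma'=\pi_1(S')$. Realise the Farey set $\F'$ of $S'$ inside $S^1$
as in Section 4.3, and put
\[
V=\F'\cup\{r^*:r\in\F'\},\qquad C=\Gamma V .
\]
The translates of $V$ form a tiling of $C$, and $\Gamma$ is transitive on the
edges of its tree. Let $p,q$ represent the two $\Gamma'$-orbits in $\F'$. There
is $\tau\in\Gamma$ taking $(q^*,q)$ to $(p,p^*)$. The tiles $V$ and $\tau V$
have common side $(p,p^*)$, and by van Kampen's theorem
\begin{equation}\label{hnn}
\Gamma=\langle\,\Gamma',\tau\mid\tau\delta_q\tau^{-1}=\delta_p^{-1}\,\rangle .
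\end{equation}

\begin{lemma}\label{ends}
Let $(\rho,\xi)$ be a positively framed representation of $\Gamma'$ with
$\mu_p,\mu_q\in H_{>1}$. For $r\in\F'$ let $\xi(r^*)$ be the repelling flag of
$\rho(\delta_r)$. Then $\xi$ is positive on $V$.
\end{lemma}

\begin{proof}
It suffices to add the points $r^*$ one at a time. Suppose that $\xi$ is
positive on $A$, where $\F'\subset A\subset V$ and $r^*\notin A$. Pass to a
frame at $(s,r)$, with $s\in\F'$. Then $\infty$ is the attracting flag of
$\rho(\delta_r)$. So $\xi(r^*)$ lies in $U$, and is the limit of the decreasing
sequence $\xi(\delta_r^{-n}s)$. The points $\delta_r^{-n}s$ decrease to $r^*$,
which is the least element of $V\setminus\{r\}$. Hence for every
$s'\in A\setminus\{r\}$ and large $n$,
\[
\xi(r^*)\le\xi(\delta_r^{-n}s)<\xi(s') .
\]
So our frame is also a frame for $A\cup\{r^*\}$.
\end{proof}

\pt{2. Openness.}
Let $\mathcal O\subset\Hom(\Gamma,G)$ be the open set on which $\rho(\delta_p)$
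is positive hyperbolic. Each point of $C$ is the attracting point of exactly one
conjugate of $\delta_p^{\pm1}$. So for $\rho\in\mathcal O$ the attracting flags
define an equivariant map $\xi_\rho:C\to\B$, whose values depend analytically on
$\rho$. By Section 3.1, a representation $\rho$ is positive if and only if
$\rho\in\mathcal O$ and $\xi_\rho$ is positive.

\begin{proposition}\label{open}
The set $\Hom^+$ is open in $\Hom(\Gamma,G)$.
\end{proposition}

\begin{proof}
Let $K\subset\F'$ be the finite set of (\ref{finite}) for $S'$. Choose $s\in V$
and $s'\in\tau V$, both different from $p$ and $p^*$. Consider the condition on
$\rho\in\mathcal O$ that $\xi_\rho$ be positive on $K$ and on $\{p,s',p^*,s\}$.
It is open by Lemma \ref{dihedral}, and it is necessary for positivity. Suppose
that it holds. By (\ref{finite}) and Lemma \ref{ends}, $\xi_\rho$ is positive on
$V$, and so on every tile. By Lemma \ref{frames}a), a frame for the quadruple at
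$(p,p^*)$ is a common frame for $V$ and $\tau V$. So $\xi_\rho$ is positive by
Lemma \ref{glue}.
\end{proof}

The centraliser of a positive representation fixes every value of $\xi_\rho$, so
it is trivial by Lemma \ref{frames}a). Near a representation with discrete
centraliser, $\Hom(\Gamma,G)$ is a manifold of dimension $(1-\chi(S))\dim G$
\cite[\S1]{Gol}. Thus $\Hom^+$ is a manifold of dimension $d+\dim G$. It
contains the Fuchsian representation $\iota|_\Gamma$.

\pt{3. The polyhedron.}
Define $Q\subset\X^+_{G,S'}=\R^d$ by
\begin{equation}\label{Q}
\mu_p\in H_{>1},\qquad \mu_q=w\mu_p^{-1}w .
\end{equation}
These conditions imply that $\mu_q\in H_{>1}$. By Lemma \ref{monomial}, $Q$ is
an open convex polyhedron in an affine subspace of $\R^d$.

A point of $Q$ gives a pair $(\rho,\xi)$ for $\Gamma'$ in normal form. Extend
$\xi$ to $V$ by Lemma \ref{ends}. Let $f_p$ and $f_q$ be its frames at $(p^*,p)$
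and $(q^*,q)$, normalised by
$\chi_i(f_p^{-1}\xi(q))=\chi_i(f_q^{-1}\xi(p))=1$ for all $i$. Then
\begin{equation}\label{diag}
\rho(\delta_p)=f_p\mu_pf_p^{-1},\qquad\rho(\delta_q)=f_q\mu_qf_q^{-1}.
\end{equation}
For $h\in H_{>0}$ put
\begin{equation}\label{tau}
\rho(\tau)=f_p\,h\,w\,f_q^{-1}.
\end{equation}
Given (\ref{diag}) and (\ref{tau}), the relation in (\ref{hnn}) is equivalent to
the equation in (\ref{Q}). So we obtain a representation of $\Gamma$.
Conjugating it by an element of $G$ defines a map
\[
\Phi:G\times Q\times H_{>0}\longrightarrow\Hom(\Gamma,G).
\]

\begin{proposition}\label{cell}
The map $\Phi$ is a $G$-equivariant diffeomorphism onto $\Hom^+$.
\end{proposition}

\begin{proof}
The representation just constructed lies in $\mathcal O$, and $\xi_\rho$ extends
$\xi$. At $(p,p^*)$, the element $\rho(\tau)f_q$ is a frame for $\tau V$, and the
frames for $V$ are the elements $f_phw$ with $h\in H_{>0}$. So (\ref{tau}) says
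exactly that these two tiles have a common frame. By Lemma \ref{glue}, $\rho$ is
positive.

Conversely, let $\rho$ be positive. Then $\xi_\rho|_{\F'}$ is a positive framing
of $\rho|_{\Gamma'}$, with multipliers in $H_{>1}$. A unique element of $G$
brings it to normal form. The tiles $V$ and $\tau V$ have a common frame, so
(\ref{tau}) holds for a unique $h\in H_{>0}$. The relation in (\ref{hnn}) then
gives (\ref{Q}). Thus $\Phi$ is a bijection onto $\Hom^+$.

Both $\Phi$ and its inverse are composed of finitely many analytic operations:
the coordinates (L1), group operations, normal forms and normalised frames of
positive tuples, and attracting flags. So both are smooth.
\end{proof}

\pt{Proof of Theorem \ref{main}c).}
By Propositions \ref{closed} and \ref{open}, $\LL^+_{G,S}$ is open and closed.
By Proposition \ref{cell} it is diffeomorphic to $Q\times\log H_{>0}$. This is a
non-empty open convex polyhedron in an affine space. Its dimension is
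$\dim\Hom^+-\dim G=d$, so it is diffeomorphic to $\R^d$.

The Hitchin component is the connected component of $\iota|_\Gamma$ in the space
of representations with completely reducible adjoint action, modulo conjugation.
It remains to see that every positive $\rho$ belongs to this space. If not, the
Zariski closure of its image has a non-trivial unipotent radical. By a theorem
of Borel and Tits \cite{BT}, such a subgroup lies in a proper real parabolic
subgroup. Then a sequence of conjugates of $\rho$ converges to a representation
into a Levi subgroup, and this limit has a non-trivial centraliser. But the
limit is positive by Proposition \ref{closed}, so its centraliser is trivial, a
contradiction. Hence $\LL^+_{G,S}$ is an open, closed and connected subset of
that space containing $\iota|_\Gamma$. It is therefore the Hitchin component.
\qed

\end{document}
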